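\documentclass[twoside]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{corollary}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}

\DeclareMathOperator{\Id}{Id}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathscr{F}}

\title{A short proof of the Poisson splitting theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this note we give a short proof of a theorem of Janvresse, Roy and de la
Rue: over a transformation of infinite ergodic index, the components of an
ergodic splitting of a Poisson process are independent Poisson processes.
We attach to the splitting a probability distribution on the words of each
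length. The mean ergodic theorem bounds this distribution from above by a
product distribution, so the two are equal.
\end{abstract}

\maketitle

\section{Introduction}

If the points of a Poisson process receive i.i.d.\ colours, the colour classes
are independent Poisson processes. It is natural to ask which other colourings
are compatible with a given symmetry of the underlying space.

For the symmetries of Euclidean space there are many. Ball~\cite{Ball} found a
deterministic, translation equivariant rule which extracts a Poisson process
from a Poisson process on $\RR$. Holroyd, Lyons and Soo~\cite{HLS} found a
deterministic, isometry equivariant rule which divides a Poisson process on
$\RR^d$ into two Poisson processes. For a conservative ergodic transformation
$T$, on the other hand, Meyerovitch~\cite{Meyerovitch} ruled out nontrivial
deterministic rules. Janvresse, Roy and de la Rue~\cite[Theorem~2.6]{JRR} then
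classified the random ones when all Cartesian powers of $T$ are ergodic: an
ergodic equivariant colouring is i.i.d. Their theorem has since been used by
Benzoni, Roy and de la Rue~\cite{BRR} to construct confined extensions and to
recover de Finetti's theorem.

The only proof that we know of is the original one, which has two stages. The
first shows that each colour class is Poisson. Its moment measures are
decomposed according to the partitions of $\{1,\dots,n\}$, the weight of the
main diagonal is computed by a limiting argument, and the other weights are
found by an induction in which error terms are shown to vanish on average. One
concludes with a uniqueness lemma~\cite[Lemma~3.1]{sushis}. The second stage
proves independence by a further induction, using two results on point
processes which meet a common orbit~\cite[Lemma~2.6 and
Proposition~2.7]{sushis}.

In the present note we prove the full statement (Theorem~\ref{thm:splitting})
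in one stage and without these auxiliary results. We keep two ideas
from~\cite{sushis,JRR}: ergodicity of the Cartesian powers constrains any
invariant measure dominated by a Poisson moment measure, and moments can be
factorized by averaging over shifts of some of the coordinates. What changes
is that we count only tuples of \emph{distinct} points, and consider
\emph{all} their colour patterns together. No diagonal appears, and the unknown
coefficients form a probability vector. An upper bound is then enough to
identify them, and the bound comes from an inclusion of sets, with no error
term to estimate. The Poisson law and the independence are obtained at the same
time, for finitely or infinitely many colours.

The rest of the introduction fixes the definitions. The proof is in
Section~\ref{sec:splitting}, and Section~\ref{sec:marked} recalls how the
result extends to arbitrary marks.

\subsection{$T$-point processes}

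We work in the setting of~\cite{JRR}. Thus $(X,\A)$ is a complete separable
metric space with its Borel sets, $\mu$ is an infinite nonatomic measure which
is finite on bounded sets, and $T$ is an invertible $\mu$-preserving
transformation. We write $\A_f$ for the family of sets $A\in\A$ with
$0<\mu(A)<\infty$. A \emph{point process} is a random simple counting measure
on $X$ which is finite on bounded sets. We do not distinguish between a
countable set and its counting measure.

\begin{definition}
Let $(\Omega,\F,\PP,S)$ be an invertible probability preserving system. A point
process $N$ defined on $\Omega$ is a \emph{$T$-point process} if its
\emph{intensity} $\EE[N(\cdot)]$ is absolutely continuous with respect to
$\mu$, and $N(S\omega)=T(N(\omega))$ almost surely. The last condition also
reads $N(A)\circ S=N(T^{-1}A)$ for $A\in\A$.
\end{definition}

A point process $N$ is \emph{Poisson} with $\sigma$-finite intensity $\nu$ if,
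whenever $A_1,\dots,A_r$ are disjoint sets of finite $\nu$-measure, the counts
$N(A_j)$ are independent Poisson variables with means $\nu(A_j)$. We need one
classical formula (see~\cite[Chapter~4]{LP}). If $N$ is Poisson with intensity
$\mu$, and $N^{(n)}\subset X^n$ is the set of $n$-tuples of pairwise distinct
points of $N$, then
\begin{equation}\label{eq:factorial}
  \EE\bigl[N^{(n)}(\cdot)\bigr]=\mu^{\otimes n}.
\end{equation}
Indeed, inside $A\in\A_f$ the process consists of a Poisson number $Z$ of
independent points with law $\mu(\,\cdot\mid A)$, and
$\EE[Z(Z-1)\cdots(Z-n+1)]=\mu(A)^n$. This gives~\eqref{eq:factorial} on $A^n$,
and we let $A$ increase to $X$.

\subsection{Splittings}

\begin{definition}
A \emph{splitting} of a $T$-point process $N$ is a family $(N_i)_{i\in I}$ of
$T$-point processes on the same system, with $I$ finite or countable, whose sum
is $N$. A $T$-point process, or a splitting, is \emph{ergodic} if $S$ is
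ergodic on the $\sigma$-algebra that it generates.
\end{definition}

Since $N$ is simple, each of its points lies in exactly one $N_i$. We call $i$
the \emph{colour} of the point.

\subsection{Cartesian powers of $T$}\label{sec:powers}

The transformation $T$ has \emph{infinite ergodic index} if $T^{\times n}$ is
ergodic for $\mu^{\otimes n}$ for every $n\ge1$. Examples go back to Kakutani
and Parry~\cite{KP}. Under this assumption, a $\sigma$-finite
$T^{\times n}$-invariant measure $\sigma\ll\mu^{\otimes n}$ is a multiple of
$\mu^{\otimes n}$, because its density is an invariant function. In particular,
the intensity of a Poisson $T$-point process is $\alpha\mu$ for some
$\alpha\ge0$. The case $\alpha=0$ is trivial, and otherwise we may rescale
$\mu$ so that $\alpha=1$.

\section{Splitting a Poisson $T$-point process}\label{sec:splitting}

Let $(N_i)_{i\in I}$ be a splitting of a Poisson $T$-point process $N$ of
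intensity $\mu$. For a word $w=i_1\cdots i_n\in I^n$, set
\[
  N_w:=\bigl\{(x_1,\dots,x_n)\in N_{i_1}\times\cdots\times N_{i_n}:\
  x_1,\dots,x_n\text{ pairwise distinct}\bigr\}.
\]
For words of one letter this agrees with the notation $N_i$. We write $wi$ for
the word $w$ followed by the letter $i$.

\begin{prop}\label{prop:words}
Suppose that $T$ has infinite ergodic index and that the splitting is ergodic.
Then there is a probability vector $(p_i)_{i\in I}$ such that, for every word
$w=i_1\cdots i_n$,
\[
  \EE[N_w(\cdot)]=p_{i_1}\cdots p_{i_n}\,\mu^{\otimes n}.
\]
\end{prop}

\begin{proof}
The sets $N_w$, $w\in I^n$, partition $N^{(n)}$, so by~\eqref{eq:factorial}
their intensities add up to $\mu^{\otimes n}$. Each of these intensities is
$T^{\times n}$-invariant, since $N_w(S\omega)=T^{\times n}(N_w(\omega))$. By
Section~\ref{sec:powers} there are numbers $p_w\ge0$ with
\[
  \EE[N_w(\cdot)]=p_w\,\mu^{\otimes n},\qquad \sum_{w\in I^n}p_w=1 .
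\]

Now observe that $N_{wi}\subset N_w\times N_i$. Fix $A\in\A_f$, count the
elements of these two sets which lie in $A^n\times T^{-\ell}A$, and take
expectations. For every $\ell\ge1$ we get
\begin{equation}\label{eq:bound}
  p_{wi}\,\mu(A)^{n+1}\le
  \EE\Bigl[N_w(A^n)\,\bigl(N_i(A)\circ S^\ell\bigr)\Bigr].
\end{equation}
The variables $N_w(A^n)$ and $N_i(A)$ are at most $N(A)^n$, hence square
integrable. By the mean ergodic theorem, the Ces\`aro averages in $\ell$ of the
right-hand side converge to
$\EE[N_w(A^n)]\,\EE[N_i(A)]=p_w\,p_i\,\mu(A)^{n+1}$. Therefore
\[
  p_{wi}\le p_w\,p_i .
\]
Both sides have sum $1$ over $(w,i)\in I^n\times I$, so all these inequalities
are equalities. Hence $p_{i_1\cdots i_n}=p_{i_1}\cdots p_{i_n}$.
\end{proof}

The theorem of Janvresse, Roy and de la Rue now follows from the usual
expansion of a generating function in factorial moments
(see~\cite[Chapter~5]{DVJ}), which we write out.

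\begin{theo}\label{thm:splitting}
Suppose that $T$ has infinite ergodic index, and let $(N_i)_{i\in I}$ be a
finite or countable ergodic splitting of a Poisson $T$-point process $N$. Then
the $N_i$ are independent Poisson processes.
\end{theo}

\begin{proof}
As noted in Section~\ref{sec:powers}, we may assume that $N$ has intensity
$\mu$. Take disjoint sets $A_1,\dots,A_r\in\A_f$ with union $A$, and numbers
$z_{ij}\in(0,1]$ for $i\in I$ and $1\le j\le r$. Let $f_i$ be equal to
$z_{ij}-1$ on $A_j$ and to $0$ outside $A$. Expanding a product over the
finitely many points of $N\cap A$ gives
\begin{align*}
  \prod_{i,j}z_{ij}^{N_i(A_j)}
  &=\prod_{i}\prod_{x\in N_i}\bigl(1+f_i(x)\bigr)\\
  &=1+\sum_{n\ge1}\frac1{n!}\sum_{i_1,\dots,i_n}
  \int_{X^n}f_{i_1}\otimes\cdots\otimes f_{i_n}\,dN_{i_1\cdots i_n},
\end{align*}
because a set of $n$ points has $n!$ orderings. With $|f_i|$ in place of $f_i$,
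the last expression is at most $2^{N(A)}$, whose expectation $e^{\mu(A)}$ is
finite. So we may take expectations term by term, and
Proposition~\ref{prop:words} yields
\[
  \EE\Bigl[\prod_{i,j}z_{ij}^{N_i(A_j)}\Bigr]
  =\sum_{n\ge0}\frac1{n!}\Bigl(\sum_i p_i\int_X f_i\,d\mu\Bigr)^n
  =\prod_{i,j}e^{p_i\mu(A_j)(z_{ij}-1)} .
\]
Thus the $N_i(A_j)$ are independent Poisson variables with means
$p_i\mu(A_j)$. As the disjoint sets $A_j$ are arbitrary, the $N_i$ are
independent Poisson processes with intensities $p_i\mu$.
\end{proof}

\begin{remark}
Ergodicity of the splitting was used only to average~\eqref{eq:bound}. What is
needed there is that each $\EE[N_i(A)\mid\mathscr I]$ be constant, where
$\mathscr I$ is the $\sigma$-algebra of $S$-invariant events. These variables
add up to $\EE[N(A)\mid\mathscr I]$, which is constant because a Poisson process
over an ergodic infinite measure preserving transformation is ergodic
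(see~\cite{Roy}). It therefore suffices that each $N_i$, with at most one
exception, be ergodic on its own. This recovers~\cite[Remark~2.7]{JRR}. Applied
to $(N',N-N')$, it also shows that an ergodic $T$-point process $N'\le N$ is
Poisson, which is~\cite[Proposition~2.2]{JRR}.
\end{remark}

\section{Application to marked processes}\label{sec:marked}

Let $(K,\mathcal K)$ be a measurable space. By a \emph{marked $T$-point
process} we mean a random counting measure $\overline N$ on $X\times K$ such
that $\overline N\circ S=(T\times\Id)_*\overline N$ and whose projection
$\overline N(\cdot\times K)$ is a $T$-point process. The next statement
is~\cite[Theorem~3.1]{JRR}, and we deduce it from the splitting theorem in the
same way as that paper does.

\begin{corollary}
Suppose that $T$ has infinite ergodic index. If $\overline N$ is an ergodic
marked $T$-point process whose projection is Poisson with intensity $\mu$, then
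there is a probability measure $\rho$ on $K$ such that $\overline N$ is Poisson
with intensity $\mu\otimes\rho$.
\end{corollary}

\begin{proof}
For $B\in\mathcal K$, the intensity of $\overline N(\cdot\times B)$ is
$T$-invariant and at most $\mu$, so it has the form $\rho(B)\mu$. By monotone
convergence $\rho$ is a probability measure. A finite measurable partition
$(B_i)$ of $K$ gives an ergodic splitting $(\overline N(\cdot\times B_i))_i$ of
the projection. By Theorem~\ref{thm:splitting}, for disjoint $A_j\in\A_f$ the
counts $\overline N(A_j\times B_i)$ are independent Poisson variables with
means $\mu(A_j)\rho(B_i)$. Up to null sets, any finitely many rectangles
$A\times B$ with $A\in\A_f$ are unions of cells of one such grid. Their counts
therefore have the same joint law as for a Poisson process of intensity
$\mu\otimes\rho$. By the monotone class theorem, these joint laws determine the
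law of $\overline N$.
\end{proof}

\end{document}
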